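\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Erase}{\mathsf{Erase}}
\newcommand{\Clear}{\mathsf{Clear}}
\newcommand{\Release}{\mathsf{Release}}

\title{Kazhdan--Lusztig polynomials of boolean elements\\ in arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}\\
We give a subtraction-free combinatorial formula for the ordinary Kazhdan--Lusztig polynomials, and the parabolic ones of type $q$, indexed by boolean elements of any Coxeter group. It holds for the larger class of elements with a noncrossing reduced word. We also show that the product formula stated by Mongelli for Coxeter graphs that are trees fails whenever the tree has two branch vertices, and we give a replacement valid for all trees.

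\section{Introduction}

Kazhdan and Lusztig \cite{KL79} attached a polynomial $P_{u,v}(q)$ to each pair of elements of a Coxeter group $W$. For Weyl groups these polynomials record the local intersection cohomology of Schubert varieties \cite{KL80}. Deodhar \cite{De87} extended the construction to the quotients $W^J$ and obtained two families, of type $q$ and of type $-1$. The ordinary polynomials and those of type $q$ have nonnegative coefficients, by theorems of Elias and Williamson \cite{EW} and of Libedinsky and Williamson \cite{LW}. The proofs do not provide combinatorial objects that the coefficients count.

One class for which explicit formulas have been sought is that of the boolean elements, which are those lying below a reflection with a reduced word $s_1\cdots s_n\cdots s_1$ in distinct generators. Marietti found product formulas for their ordinary polynomials when the Coxeter graph is a path or a cycle \cite{Ma06}, and for their polynomials of type $q$ in the symmetric group \cite{Ma10}. Mongelli \cite[Theorem 1]{Mo} stated a product formula for both families whenever the Coxeter graph is a tree. Its factors come from the polynomials $f_n(q)$ whose coefficients are the rows of the Catalan triangle.

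In this work we remove every hypothesis on the Coxeter graph. We also enlarge the class of elements: $v$ need only have a reduced word that uses each generator at most twice and has no subword $stst$ with $st\ne ts$. To such a word we attach a finite set $\Omega(v)$, independent of $u$ and $J$. Each $\omega\in\Omega(v)$ has a degree and a set of generators $K(\omega)$. Theorem \ref{T:main} says that, for $u\le v$ in $W^J$, the polynomial of type $q$ is
\[
P^J_{u,v}(q)=\sum_\omega q^{\deg\omega},
\]
summed over those $\omega$ for which $K(\omega)$ contains the support of $u$ and contains no $s\in J$ with $su\le v$. We do not treat type $-1$.

Our results also correct \cite{Mo}. In the affine Weyl group $\widetilde D_5$ there is a boolean reflection $v$ with
\[
P_{e,v}(q)=1+4q+4q^2+q^3,
\]
whereas the formula of \cite{Mo} gives $(1+2q)^2$. We prove that a product formula in the $f_n$ holds for a tree if and only if at most one vertex has degree greater than $2$. This condition covers the finite Weyl groups. For the other trees we give a recursion from the leaves to the root.

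As in \cite{Ma06,Mo}, we remove one generator at a time. We expand the restriction of a Kazhdan--Lusztig basis element to a parabolic subalgebra in the Kazhdan--Lusztig basis; the positivity of such expansions goes back to Grojnowski and Haiman \cite{GH}, but we do not use it. Our truncation step is the usual one for computing canonical bases (see, e.g., \cite{De90}). The new ingredient is a family of modules in which chosen pairs of equal letters are prevented from merging. It allows any generator to be removed without subtraction.

The paper is organized as follows. Section \ref{S:def} fixes notation and recalls the results we need. In Section \ref{S:prelim} we construct the modules and prove three lemmas on their canonical bases. Section \ref{S:main} contains the main theorem and its proof. Trees are treated in Section \ref{S:tree}, and Poincar\'e polynomials in Section \ref{S:Poincare}.

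\section{Definitions, notation and preliminaries}\label{S:def}

Our reference for Coxeter groups is \cite{BB}. Let $(W,S)$ be a Coxeter system with identity $e$, length function $l$ and Bruhat order $\le$. The \emph{support} $\supp(u)$ is the set of generators occurring in a reduced word of $u$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$ and let
\[
W^J=\{u\in W \mid su>u\text{ for all }s\in J\}.
\]
We write $P^J_{u,v}$ for the parabolic polynomial of type $q$, so that $P^\emptyset_{u,v}=P_{u,v}$. For $u\in W^J$ and $u\le v$ we set
\[
J(u,v)=\{s\in J\mid su\le v\}.
\]

\begin{proposition}[{\cite[Proposition 3.4 and Remark 3.8]{De87}}]\label{P:Deodhar}
For $u,v\in W^J$ we have $P^J_{u,v}=\sum_{w\in W_J}(-1)^{l(w)}P_{wu,v}$.
\end{proposition}

\begin{proposition}\label{P:coset}
Let $u\in W^J$ and $u\le v$. The sum of $(-1)^{l(w)}$ over all $w\in W_J$ with $wu\le v$ is $1$ if $J(u,v)=\emptyset$, and $0$ otherwise.
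\end{proposition}

\begin{proof}
A nonempty intersection of a Bruhat interval with a parabolic coset is a Bruhat interval (\cite[Theorem 3.1]{Ma22}; see also \cite{OR}). Since $l(wu)=l(w)+l(u)$ for $w\in W_J$, the interval $[e,v]\cap W_Ju$ equals $\{u\}$ exactly when $J(u,v)=\emptyset$. A Bruhat interval with more than one element has as many elements of even length as of odd length \cite[Section 2.7]{BB}.
\end{proof}

Let $A=\Z[z,z^{-1}]$ and $q=z^{-2}$. We normalize the Hecke algebra as in \cite{So}. Thus $H_s^2=1+(z^{-1}-z)H_s$, and the bar involution sends $z$ to $z^{-1}$ and fixes $H_s+z$. The element
\[
C_v=\sum_{u\le v}z^{l(v)-l(u)}P_{u,v}(q)H_u
\]
is the unique bar-invariant element of $H_v+\sum_u z\Z[z]H_u$.

For positive integers $d$ and $h$ we put
\[
[d]=z^{d-1}+z^{d-3}+\dots+z^{1-d},\qquad h*d=\{|h-d|+1,\ |h-d|+3,\ \dots,\ h+d-1\},
\]
and we put $[d]=0$ for $d\le0$. Each $a\in A$ is uniquely a sum $a^++a^0$ with $a^+\in z\Z[z]$ and $a^0$ bar-invariant. One checks directly that
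\begin{equation}\label{E:CG}
(z^h[d])^+=\sum_{h'\in h*d}z^{h'},\qquad (z^h[d])^0=[d-h],\qquad (a[d])^+=(a^+[d])^+ .
\end{equation}

A \emph{boolean reflection} is an element with a reduced word $s_1\cdots s_{n-1}s_ns_{n-1}\cdots s_1$ in which the $s_i$ are distinct, and a \emph{boolean element} is an element below a boolean reflection \cite{Ma06}. We call a word \emph{noncrossing} if each generator occurs in it at most twice and it has no subword $stst$ with $st\neq ts$. Subwords need not be consecutive. An element is \emph{noncrossing} if it has a noncrossing reduced word. Every boolean element is noncrossing. The element $s_2s_1s_3s_2$ of $S_4$ is noncrossing but not boolean.

From now on we fix a noncrossing element $v$ and a noncrossing reduced word $\overline v$ of it. Let $\Lambda$ be the set of positions of $\overline v$; we identify subsets of $\Lambda$ with subwords. For $y\subseteq\Lambda$, let $y(s)$ be the number of occurrences of $s$ in $y$, and let $\supp(y)=\{s\mid y(s)>0\}$. We call $s$ \emph{single} in $y$ if $y(s)=1$ and \emph{double} if $y(s)=2$. We say that $y$ \emph{meets} $T\subseteq S$ if $\supp(y)\cap T\ne\emptyset$.

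We draw an arrow $s\to t$ if $st\ne ts$ and $t$ occurs between two occurrences of $s$ in $\overline v$. In that case all occurrences of $t$ lie between those of $s$. We set $N(s)=\{t\mid s\to t\}$. We order $\supp(v)$ by first occurrence in $\overline v$, so that $s\to t$ implies that $s$ precedes $t$.

\section{Preliminary results}\label{S:prelim}

Let $I\subseteq S$; we call its elements \emph{pins}. A generator $s$ is \emph{$I$-blocked} in $y$ if $s\in I$ or $y$ meets $N(s)$. The set $y$ is \emph{$I$-reduced} if each generator that is double in $y$ is $I$-blocked in $y$. Two $I$-reduced sets are \emph{$I$-equivalent} if they have the same support and contain the same occurrences of every $I$-blocked generator.

\begin{lemma}\label{L:interval}
Every $\emptyset$-reduced set is a reduced word. Taking products gives a bijection from the $\emptyset$-equivalence classes of such sets to $[e,v]$.
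\end{lemma}

\begin{proof}
If $s$ is not $\emptyset$-blocked in $x$, then it commutes with all letters of $x$ lying between the two positions of $s$. Hence reduced subwords are $\emptyset$-reduced, and equivalent sets have the same product. By the subword property, every element of $[e,v]$ is such a product.

Let $x$ be $\emptyset$-reduced and let $\delta(x)$ be its Demazure product. Then $w\le\delta(x)$ if and only if $x$ contains a reduced word of $w$ \cite[Lemma 3.4]{KM}. So $\delta(x)$ determines $\supp(x)$. If $t\in N(s)\cap\supp(x)$, then $x$ contains the first occurrence of $s$ if and only if $st\le\delta(x)$, and the second if and only if $ts\le\delta(x)$. Thus $\delta(x)$ determines the class of $x$. Now $x$ contains a reduced word $x'$ of $\delta(x)$. It is equivalent to $x$, so it has the same cardinality and $x'=x$. Both claims follow.
\end{proof}

Consider the free $A$-module with basis $H_x$, $x\subseteq\Lambda$. A second basis is given by
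\[
B_x=\sum_{x'\subseteq x}z^{|x|-|x'|}H_{x'},
\]
and we define the bar involution by requiring it to fix every $B_x$. Let $V^I$ be the quotient by the relations
\begin{equation}\label{E:relB}
B_{x+a'}=B_{x+a},\qquad B_{x+a+a'}=[2]B_{x+a}.
\end{equation}
Here $a,a'$ are the two positions of a generator $s\notin I$, the set $x$ does not meet $\{s\}\cup N(s)$, and $+$ denotes adding a position. An equivalent family of relations is
\begin{equation}\label{E:relH}
H_{x+a'}=H_{x+a},\qquad H_{x+a+a'}=H_x+(z^{-1}-z)H_{x+a}.
\end{equation}

The relations \eqref{E:relB} preserve supports, so those for different generators act independently. Hence the $B_x$, with $x$ running over the $I$-reduced sets up to $I$-equivalence, form a basis of $V^I$. By triangularity with respect to $|x|$, so do the corresponding $H_x$. We call this the \emph{standard basis} and write $\langle x,Z\rangle$ for the coefficient of $H_x$ in $Z$. Let $V^I(y)$ be the span of the $B_x$ with $x\subseteq y$. By the same argument, it is presented by those relations \eqref{E:relB} that involve only subsets of $y$.

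The bar involution descends to $V^I$ and is unitriangular in the standard basis. By the usual argument \cite{KL79,So}, for each $I$-reduced $y$ there is a unique bar-invariant element
\[
C^I_y\in H_y+\sum_x z\Z[z]H_x,
\]
and it lies in $V^I(y)$. These elements form the \emph{canonical basis}. We drop the superscript when $I$ is clear, and we define $Z^+$ and $Z^0$ coefficientwise in this basis.

Send $H_x$ to the ordered product of the elements $H_s$ along $x$. This respects \eqref{E:relH} for $I=\emptyset$ and commutes with the bar involution. By Lemma \ref{L:interval} it identifies $V^\emptyset$ with the span of the $H_u$, $u\le v$, in the Hecke algebra. In particular $C^\emptyset_\Lambda=C_v$.

We use two kinds of linear maps.
\begin{itemize}
\item For $Q\subseteq I$, let $\pi_Q:V^I\to V^{I\setminus Q}$ be the quotient map. It commutes with the bar involution, and it is the composite of the maps $\pi_s$, $s\in Q$, in any order.
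\item For $T\subseteq S$, let $\rho_T:V^I\to V^I$ kill the standard basis elements that meet $T$ and fix the others. It is the composite of the maps $\rho_t$, $t\in T$. Its image is spanned by the $B_x$ with $x$ not meeting $T$, and also by the $C_w$ with $w$ not meeting $T$.
\end{itemize}

\begin{lemma}\label{L:trunc}
Let $I\cap Q=\emptyset$, and suppose that $T\subseteq N(s)$ for all $s\in Q$. Let $y$ be an $I$-reduced set that meets $T$, and put $Z=\pi_Q\rho_TC_y^{I\cup Q}$. Then
\[
\rho_TC^I_y=Z^+,\qquad \pi_QC_y^{I\cup Q}=C_y^I+Z^0 .
\]
Moreover $\langle x,C^I_y\rangle=\langle x,C_y^{I\cup Q}\rangle$ for every $I$-reduced $x$ that meets $T$.
\end{lemma}

\begin{proof}
In a set that meets $T$, every $s\in Q$ is blocked whether or not it is pinned. So $\pi_Q$ matches bijectively the standard basis elements that meet $T$. It also maps the image of $\rho_T$ into the image of $\rho_T$. The element
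\[
\pi_QC_y^{I\cup Q}-Z^0=\pi_Q(1-\rho_T)C_y^{I\cup Q}+Z^+
\]
is bar-invariant and lies in $H_y+\sum_x z\Z[z]H_x$. Hence it equals $C_y^I$, and all three claims follow.
\end{proof}

\begin{lemma}\label{L:insert}
Let $y$ be $I$-reduced and let $k\in\supp(y)$. Suppose that every $s\to k$ that is double in $y$ belongs to $I$. Write $x^-$ for a set $x$ with the occurrences of $k$ deleted, and put $X=y^-$. If $y(k)=2$ and $k\notin I$, define integers $m_{w,h}$ by
\[
\rho_{N(k)}C_X=\sum_{w}\sum_{h\ge1}m_{w,h}z^hC_w ;
\]
otherwise put $m_{w,h}=0$. Then
\begin{equation}\label{E:insert}
\rho_kC_y=z^{y(k)}C_X+\sum_w\sum_{h\ge2}m_{w,h}z^hC_w ,
\end{equation}
and $\langle x,C_y\rangle=z^{-x(k)}\langle x^-,\rho_kC_y\rangle$ for every $I$-reduced $x\subseteq y$.
\end{lemma}

\begin{proof}
By hypothesis, $x^-$ is $I$-reduced for every $I$-reduced $x\subseteq y$. Let $a$ be an occurrence of $k$ in $y$. Define maps $\Theta_1,\Theta:V^I(X)\to V^I(y)$ by
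\[
\Theta_1B_x=B_{x+a},\qquad \Theta B_x=B_{x\cup(y\setminus X)} .
\]
The relations of $V^I(X)$ concern unpinned generators that are double in $X$. These have no arrow to $k$, so both maps are well defined. They commute with the bar involution.

For $I$-reduced $x\subseteq X$ we have $\Theta_1H_x=H_{x+a}+zH_x$. If $y(k)=1$ then $\Theta=\Theta_1$. If $y(k)=2$ and $a'$ is the other occurrence of $k$, then
\[
\Theta H_x=\begin{cases}H_{x+a+a'}+zH_{x+a}+zH_{x+a'}+z^2H_x&\text{if $k$ is $I$-blocked in $x$,}\\ [2]\,\Theta_1H_x&\text{otherwise.}\end{cases}
\]
These are expansions in the standard basis, and inequivalent sets $x$ give disjoint sets of terms. So $C_y=\Theta C_X$ if $y(k)=1$ or $k\in I$, and the lemma follows in these cases.

Now let $y(k)=2$ and $k\notin I$, and write $\rho=\rho_{N(k)}$. Since $X$ meets $N(k)$, the coefficients of $\rho C_X$ lie in $z\Z[z]$, so it has an expansion of the stated form. We have
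\[
\Theta C_X-\sum_wm_{w,1}\Theta_1C_w=\Theta(1-\rho)C_X+\Theta_1\Big(z\rho C_X+\sum_w\sum_{h\ge2}m_{w,h}z^{h-1}C_w\Big).
\]
The left side is bar-invariant and the right side lies in $H_y+\sum_x z\Z[z]H_x$. Hence this element is $C_y$. Both claims are read off from the right side.
\end{proof}

\begin{lemma}\label{L:sink}
Let $y$ be $I$-reduced, let $s\in I$ be double in $y$, and suppose that $y$ does not meet $N(s)$. Put $I'=I\setminus\{s\}$, and let $y'$ be $y$ without the second occurrence of $s$. If $\rho_sC^{I'}_{y'}=\sum_{w,d}c_{w,d}z^dC_w^{I'}$, then
\[
\pi_sC^I_y=[2]C^{I'}_{y'}+\sum_w\sum_{d\ge2}c_{w,d}[d]C_w^{I'} .
\]
\end{lemma}

\begin{proof}
Let $X$ be $y$ without both occurrences of $s$. Let $Q$ be the set of generators $t\notin I$ that are double in $y$ and satisfy $t\to s$. On subsets of $X$ the pin at $s$ has no effect. By bar-invariance there are integers $c'_{w,d}$ with
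\[
\pi_QC_X^{I'\cup Q}=\sum_{w}\sum_{d\ge1}c'_{w,d}[d]C_w^{I'}.
\]
Lemma \ref{L:insert}, Lemma \ref{L:trunc} with $T=\{s\}$, and \eqref{E:CG} give $c'_{w,d}=c_{w,d}$ and
\[
\pi_QC_y^{I\cup Q}=C_y^I+\sum c_{w,d}[d-2]C_w,\qquad
\pi_QC_{y'}^{I'\cup Q}=C_{y'}^{I'}+\sum c_{w,d}[d-1]C_w .
\]
In the notation of the previous proof, $C_y^{I\cup Q}=\Theta C_X$ and $C_{y'}^{I'\cup Q}=\Theta_1C_X$. Since $X$ does not meet $N(s)$, relation \eqref{E:relB} gives $\pi_sC_y^{I\cup Q}=[2]C_{y'}^{I'\cup Q}$. Applying $\pi_Q$ we obtain
\[
\pi_sC_y^I=[2]C_{y'}^{I'}+\sum c_{w,d}\big([2][d-1]-[d-2]\big)C_w .
\]
The expression in parentheses is $[d]$ for $d\ge2$ and $0$ for $d=1$.
\end{proof}

\section{Parabolic Kazhdan--Lusztig polynomials}\label{S:main}

A \emph{state} is a pair $(y,I)$ in which $y$ is $I$-reduced. We define three moves. Each move changes the current state, may involve choices, and returns an integer called its \emph{value}.

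\medskip\noindent
$\Clear(T)$, for $T\subseteq S$. Go through $T\cap\supp(v)$ in increasing order, and perform $\Erase(t)$ for each $t$ that is still in $\supp(y)$ when its turn comes. The value is the sum of the values of these moves, and is $0$ if there are none.

\medskip\noindent
$\Erase(k)$, for $k\in\supp(y)$. This move has three steps.
\begin{enumerate}
\item[(E1)] Let $Q$ be the set of generators $s\notin I$ that are double in $y$ and satisfy $s\to k$. Add $Q$ to $I$.
\item[(E2)] Delete the occurrences of $k$ from $y$, and let $h$ be their number. If $h=2$ and $k\notin I$, we may then choose to perform $\Clear(N(k))$. If we do, its value must be at least $2$, and it replaces $h$.
\item[(E3)] For each $s\in Q$ in increasing order, perform $\Release(s)$. If its value is $d$, replace $h$ by any element of $h*d$.
\end{enumerate}
The value is the final $h$.

\medskip\noindent
$\Release(s)$, for $s\in I$. Choose one of two options.
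\begin{enumerate}
\item[(R1)] Remove $s$ from $I$. This is allowed only if $y$ is $(I\setminus\{s\})$-reduced. The value is $1$.
\item[(R2)] Perform $\Clear(N(s))$ and let $h$ be its value; afterwards $s$ must be double in $y$. Remove $s$ from $I$, delete its second occurrence, and put $d=2$. We may then choose to perform $\Erase(s)$. If we do, its value must be at least $2$, and it replaces $d$. The value of the move is $d-h$, which must be positive.
\end{enumerate}

An \emph{execution} of a move is a way of making all choices, including those in nested moves, that meets all the stated requirements. Its \emph{outcome} is the final set $y$. Each $\Erase$ deletes a letter before calling another move, so there are finitely many executions. The moves $\Clear$ and $\Erase$ restore the initial set of pins.

A \emph{dismantling} of $v$ is an execution $\omega$ of $\Clear(S)$ from the state $(\Lambda,\emptyset)$, and $\Omega(v)$ is the set of all dismantlings. Let $K(\omega)$ be the set of generators $t$ for which $\Erase(t)$ is called by $\Clear(S)$ itself, rather than by a nested move. If $\omega$ has value $\val(\omega)$, we put
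\[
\deg\omega=\tfrac12\big(l(v)-\val(\omega)\big).
\]

\begin{theorem}\label{T:main}
Let $(W,S)$ be any Coxeter system and let $J\subseteq S$. Let $u,v\in W^J$ with $u\le v$ and $v$ noncrossing, for instance boolean. Then
\[
P^J_{u,v}(q)=\sum_{\substack{\omega\in\Omega(v)\\ \supp(u)\subseteq K(\omega)\subseteq S\setminus J(u,v)}}q^{\deg\omega}.
\]
\end{theorem}

\begin{example}
Let $\overline v=s_1s_3s_2s_3s_1$ in $S_4$, so that $s_1\to s_2$ and $s_3\to s_2$. Never using the option in (E2) gives a dismantling of degree $0$ with $K=S$. If we use it in $\Erase(s_1)$, then $\Erase(s_2)$ pins $s_3$ and starts with $h=1$. The move $\Release(s_3)$ must use (R2) and has value $2$, so $h$ becomes $2$. The remaining letter $s_3$ is then erased with value $1$. This dismantling has degree $1$ and $K=\{s_1,s_3\}$, and there are no others. So $P_{u,v}=1+q$ for $u\le s_1s_3$, and $P_{u,v}=1$ for all other $u\le v$.
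\end{example}

\begin{example}
Let $s_1,\dots,s_6$ form a hexagon in the Coxeter graph, with arbitrary labels and no chords, and let $\overline v=s_1s_3s_5s_2s_4s_6s_5s_3s_1$. This element is boolean if some further generator is adjacent to $s_2,s_4,s_6$. It has seven dismantlings. One has degree $0$ and $K=\supp(v)$. For each $j\in\{2,4,6\}$, one has degree $1$ and $K=\{s_1,s_3,s_5,s_j\}$. Three have degree $2$ and $K=\{s_1,s_3,s_5\}$. Thus $P_{e,v}=1+3q+3q^2$, and $P^J_{e,v}=(3-|J|)q+3q^2$ for $\emptyset\ne J\subseteq\{s_2,s_4,s_6\}$.
\end{example}

The proof of Theorem \ref{T:main} rests on the fact that the moves compute the maps $\rho$ and $\pi$.

\begin{proposition}\label{P:moves}
Let $(y,I)$ be a state, $k\in\supp(y)$, $T\subseteq S$ and $s\in I$. Then
\[
\rho_kC_y^I=\sum_{\Erase(k)}z^{h}C^I_w,\qquad
\rho_TC_y^I=\sum_{\Clear(T)}z^{h}C^I_w,\qquad
\pi_sC_y^I=\sum_{\Release(s)}[h]\,C_w^{I\setminus\{s\}} .
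\]
Each sum runs over the executions of the indicated move from $(y,I)$, with $h$ the value and $w$ the outcome.
\end{proposition}

\begin{proof}
We use induction on $|y|$, and for a given $y$ we prove the formulas in the order listed.

For the first, let $Q$ be as in (E1). Lemma \ref{L:insert} applies to the state $(y,I\cup Q)$. Together with the second formula for smaller sets, it expresses $\rho_kC_y^{I\cup Q}$ as $\sum z^hC_w^{I\cup Q}$, summed over the executions of (E2). Now apply the maps $\pi_s$, $s\in Q$, in increasing order. By the third formula for smaller sets, $\pi_Q\rho_kC_y^{I\cup Q}$ is a sum of terms
\[
z^h[d_1]\cdots[d_r]\,C^I_w,
\]
where $d_1,\dots,d_r$ are the values of the moves $\Release(s)$ in (E3). By Lemma \ref{L:trunc}, we obtain $\rho_kC^I_y$ by replacing each coefficient $a$ by $a^+$. By \eqref{E:CG}, $(z^h[d_1]\cdots[d_r])^+$ is the sum of $z^{h'}$ over all sequences of replacements in (E3), where $h'$ is the final value.

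The second formula follows by applying the first repeatedly, because $\rho_t$ fixes $C_w$ when $t\notin\supp(w)$.

For the third, there are three cases. If $s$ is not double in $y$, then $\pi_s$ matches the standard bases of $V^I(y)$ and $V^{I\setminus\{s\}}(y)$. So $\pi_sC^I_y=C_y^{I\setminus\{s\}}$, and (R1) is the only execution.

If $s$ is double and $y$ does not meet $N(s)$, then only (R2) is allowed, and $\Clear(N(s))$ has value $0$. The claim is Lemma \ref{L:sink} combined with the first formula for $y'$.

Finally, let $s$ be double and let $y$ meet $N(s)$. Lemma \ref{L:trunc} with $Q=\{s\}$ and $T=N(s)$, together with the second formula, gives
\[
\pi_sC_y^I=C_y^{I\setminus\{s\}}+\sum_{\Clear(N(s))}\big(z^h\,\pi_sC^I_w\big)^0,
\]
where always $h\ge1$. The first term corresponds to (R1). If $s$ is not double in $w$, the summand vanishes because $(z^h)^0=0$. Otherwise, by the previous case, $\pi_sC_w^I$ is a sum of terms $[d]C_{w'}$, one for each way of completing (R2) before its last requirement is imposed. Since $(z^h[d])^0=[d-h]$, we obtain exactly the executions of (R2).
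\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For a $\emptyset$-reduced set $y$, define $\Omega(y)$ and $K(\omega)$ as above, starting from $(y,\emptyset)$. We claim that for every $\emptyset$-reduced $x\subseteq y$,
\begin{equation}\label{E:claim}
\langle x,C_y^\emptyset\rangle=z^{-|x|}\sum_{\substack{\omega\in\Omega(y)\\ \supp(x)\subseteq K(\omega)}}z^{\val(\omega)} .
\end{equation}
This is clear for $y=\emptyset$, and we use induction on $|y|$. Let $k$ be the least element of $\supp(y)$. No generator of $\supp(y)$ has an arrow to $k$. So Lemma \ref{L:insert} and Proposition \ref{P:moves} give
\[
\langle x,C_y\rangle=z^{-x(k)}\sum_{\Erase(k)}z^h\langle x^-,C_w\rangle .
\]
An element $\omega\in\Omega(y)$ consists of an execution of $\Erase(k)$, with outcome $w$, followed by some $\omega'\in\Omega(w)$, and $K(\omega)=\{k\}\cup K(\omega')$. It therefore suffices to show that \eqref{E:claim} holds for each pair $(x^-,w)$.

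If $\supp(x^-)\not\subseteq\supp(w)$, both sides vanish. Suppose that $\supp(x^-)\subseteq\supp(w)$. A generator $s$ that is double in $y$ and single in $w$ lost its second occurrence in (R2), after $N(s)$ had been cleared. So $s$ is not blocked in $w$, and hence not in $x^-$. Thus $x^-$ is equivalent to a subset of $w$, and the induction hypothesis applies. This proves \eqref{E:claim}.

Taking $y=\Lambda$ and using Lemma \ref{L:interval}, we obtain the theorem for $J=\emptyset$. Now let $J$ be arbitrary. For $w\in W_J$ we have $\supp(wu)=\supp(w)\cup\supp(u)$. Hence Proposition \ref{P:Deodhar} gives
\[
P^J_{u,v}=\sum_{\substack{\omega\in\Omega(v)\\ \supp(u)\subseteq K(\omega)}}q^{\deg\omega}\sum_{\substack{w\in W_{J\cap K(\omega)}\\ wu\le v}}(-1)^{l(w)} .
\]
By Proposition \ref{P:coset}, applied to $J\cap K(\omega)$, the inner sum is $1$ if $K(\omega)\cap J(u,v)=\emptyset$ and $0$ otherwise.
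\end{proof}

For $K\subseteq S$, keep the letters of $\overline v$ that belong to $K$, and delete the second occurrence of every double generator that is no longer blocked. Let $v_K$ be the product of the resulting word. By Lemma \ref{L:interval}, $[e,v_K]=\{u\le v\mid\supp(u)\subseteq K\}$.

\begin{corollary}\label{C:atomic}
Let $v$ be noncrossing. For $u\le v$, the polynomial $P_{u,v}$ depends only on the arrows of $\overline v$ and on $\supp(u)$. Moreover
\[
C_v=\sum_{\omega\in\Omega(v)}z^{\val(\omega)}\sum_{u\le v_{K(\omega)}}z^{-l(u)}H_u .
\]
\end{corollary}

Thus $C_v$ is a positive combination of sums over lower Bruhat intervals. This is called an atomic decomposition, and many Kazhdan--Lusztig basis elements do not have one \cite[Remark 2.3]{MPR}. Theorem \ref{T:main} also shows that the labels of the Coxeter graph affect $P^J_{u,v}$ only through $J(u,v)$. Brenti's inequality $P^J_{u,v}\le P^{J'}_{u,v}$ for $J'\subseteq J$, proved in general in \cite{LW}, comes here from an inclusion between sets of dismantlings.

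\begin{remark}
Crossings cannot be allowed in a formula of this shape. In $S_5$, let $v=s_2s_1s_3s_2s_4s_3$. The elements $s_2s_4s_3$ and $s_2s_3s_2s_4s_3$ lie below $v$ and have the same support. By the formula of \cite{BW}, their polynomials are $1+q$ and $1$.
\end{remark}

\section{Kazhdan--Lusztig polynomials of tree-Coxeter groups}\label{S:tree}

In this section the Coxeter graph is a tree, and $\overline v$ is a reduced subword of a reduced word $s_1\cdots s_n\cdots s_1$ with distinct $s_i$. Each $s_i$ with $i<n$ is adjacent to some $s_j$ with $j>i$. There are at most $n-1$ edges among $s_1,\dots,s_n$, so $j$ is unique. Hence each double generator $s$ of $\overline v$ has exactly one arrow $s\to k$, and we call $s$ a \emph{child} of $k$. This makes $\supp(v)$ a rooted forest whose roots are the single generators. Let $\ch(k)$ be the set of children of $k$.

Let $R$ be the free $\Z[q]$-module with basis $U_1=1,U_2,U_3,\dots$ and product
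\[
U_hU_d=\sum_{h'\in h*d}q^{(h+d-1-h')/2}\,U_{h'} .
\]
This is the ring of symmetric polynomials in two variables $\xi,\eta$, with $q=\xi\eta$ and $U_d=(\xi^d-\eta^d)/(\xi-\eta)$. For $E=\sum_d a_dU_d$ put $\sigma(E)=\sum_da_d$ and $\kappa(E)=a_1$. Then
\begin{equation}\label{E:sigma}
\sigma(U_2E)=(1+q)\sigma(E)-q\,\kappa(E).
\end{equation}
The Catalan triangle polynomials of \cite{Mo} are
\[
f_n=\sigma(U_2^n)=\sum_{0\le i\le n/2}\left(\binom ni-\binom n{i-1}\right)q^i .
\]
Thus $f_0=f_1=1$, $f_2=1+q$ and $f_3=1+2q$. The leading coefficient of $f_n$ is a Catalan number, which exceeds $1$ for $n\ge3$.

Let $u\le v$ in $W^J$. If $J(u,v)$ intersects $\supp(u)$, then $P^J_{u,v}=0$ by Theorem \ref{T:main}. \emph{For the rest of this section we assume that these two sets are disjoint.} Working from the leaves to the roots, define $E_k=\prod_{s\in\ch(k)}D_s$ and
\[
G_k=\begin{cases}\prod_{s\in\ch(k)}\sigma(D_s)&\text{if }k\in\supp(u),\\[2pt]
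\sigma(E_k)-\prod_{s\in\ch(k)}\sigma(D_s)&\text{if }k\in J(u,v),\\[2pt]
\sigma(E_k)&\text{otherwise,}\end{cases}
\]
\[
D_k=\begin{cases}G_kU_2&\text{if }k\in\supp(u),\\ G_kU_2+q\big(E_k-\kappa(E_k)\big)&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{T:tree}
We have $P^J_{u,v}=\prod_kG_k$, where $k$ runs over the single generators of $\overline v$.
\end{theorem}

\begin{proof}
Suppose first that $J=\emptyset$. By Corollary \ref{C:atomic} we may assume that $u$ is the product of the set $x$ of first occurrences of the generators in $\supp(u)$. For $Y\subseteq\Lambda$ and $Z\in V^I(Y)$ put
\[
\varphi_Y(Z)=z^{|x\cap Y|-|Y|}\langle x\cap Y,Z\rangle .
\]
For a bar-invariant element $Z=\sum c_{w,d}[d]C_w$ of $V^\emptyset(Y)$ put
\[
\Phi_Y(Z)=\sum c_{w,d}\,\varphi_Y(C_w)\,z^{d-1}U_d\in A\otimes_{\Z[q]}R .
\]
Suppose that $Y$ is a union of sets with disjoint supports and no arrows between them. Then $V^I(Y)$ and its standard and canonical bases are tensor products. The map $\varphi$ is multiplicative on such products. So is $\Phi$, because $[d]\mapsto z^{d-1}U_d$ is a ring homomorphism.

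Let $X_k$ consist of all occurrences of the proper descendants of $k$. Let $y_k$ be $X_k$ with the first occurrence of $k$ added. If $k$ is double, let $Y_k$ be $X_k$ with both occurrences added. We prove, by induction from the leaves, that
\begin{equation}\label{E:treeclaim}
G_k=\varphi_{y_k}(C^\emptyset_{y_k}),\qquad \sigma(D_k)=\varphi_{Y_k}(C^{\{k\}}_{Y_k}),\qquad D_k=\Phi_{Y_k}(\pi_kC^{\{k\}}_{Y_k}),
\end{equation}
the last two identities being claimed for double $k$ only.

Put $Q=\ch(k)$. Then $C^Q_{X_k}$ is the tensor product of the elements $C^{\{s\}}_{Y_s}$, $s\in Q$. By induction,
\[
\varphi_{X_k}(C^Q_{X_k})=\prod_{s\in Q}\sigma(D_s),\qquad \Phi_{X_k}(\pi_QC^Q_{X_k})=E_k .
\]
Write $\pi_QC^Q_{X_k}=\sum c_{w,d}[d]C_w$. Lemma \ref{L:insert} and Lemma \ref{L:trunc} with $T=\{k\}$ give
\[
\rho_kC^\emptyset_{y_k}=\sum c_{w,d}\,z^dC_w,\qquad \rho_kC^{\{k\}}_{Y_k}=\sum c_{w,d}\,(z^2[d])^+C_w .
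\]
If $k\notin\supp(u)$, the right sides of the first two identities in \eqref{E:treeclaim} are therefore $\sigma(E_k)$ and $\sigma(U_2E_k)$. These equal $G_k$ and $\sigma(D_k)$, the latter by \eqref{E:sigma}. If $k\in\supp(u)$, the last assertions of the same two lemmas show that both right sides equal $\varphi_{X_k}(C^Q_{X_k})=G_k=\sigma(D_k)$.

Next, Lemma \ref{L:sink} gives
\[
\pi_kC^{\{k\}}_{Y_k}=[2]C_{y_k}+\sum_w\sum_{d\ge2}c_{w,d}[d]C_w .
\]
The map $\Phi_{Y_k}$ sends the first term to $G_kU_2$. It sends the double sum to $0$ if $k\in\supp(u)$, and to $q(E_k-\kappa(E_k))$ otherwise. This proves \eqref{E:treeclaim}. Since $\Lambda$ is the union of the sets $y_k$ over the roots $k$, the case $J=\emptyset$ follows.

For $L\subseteq\supp(v)$, let $P(L)$ be the common value of $P_{u',v}$ over all $u'\le v$ with support $L$. By Theorem \ref{T:main} and inclusion--exclusion,
\begin{equation}\label{E:IE}
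P^J_{u,v}=\sum_{L\subseteq J(u,v)}(-1)^{|L|}P(\supp(u)\cup L).
\end{equation}
Both $G_k$ and $D_k$ are $\Z[q]$-linear in each $D_s$, $s\in\ch(k)$. So the alternating sum amounts to using, at each $k\in J(u,v)$, the rule for a generator outside the support minus the rule for a generator inside it. This is the rule stated above.
\end{proof}

We now determine when this recursion collapses to a product. For $k\in\supp(v)$ put
\[
n_k=|\ch(k)|+\Lambda(k)-1 .
\]
Note that $n_k$ is at most the degree of $k$ in the Coxeter graph.

\begin{theorem}\label{T:product}
Let the Coxeter graph of $W$ be a tree.
\begin{enumerate}
\item[a)] If at most one vertex has degree greater than $2$, then for $J$, $u$ and $v$ as above,
\[
P^J_{u,v}=\prod_{k\in J(u,v)}(f_{n_k}-1)\prod_{k\in\supp(v)\setminus(\supp(u)\cup J(u,v))}f_{n_k}.
\]
\item[b)] If two vertices of degree greater than $2$ are at distance $r+1$, then there is a boolean reflection $v$ with
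\[
P_{e,v}=(1+q)^r(1+2q)^2+q^{r+3}.
\]
This polynomial is not a product of polynomials $f_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) By \eqref{E:IE} it suffices to treat $J=\emptyset$. Put $g_k=G_k$ for single $k$ and $g_k=\sigma(D_k)$ for double $k$. If $k\in\supp(u)$ then $g_k=\prod_{s\in\ch(k)}g_s$. Otherwise, by \eqref{E:sigma},
\[
g_k=\sigma\Big(U_2^{\Lambda(k)-1}\prod_{s\in\ch(k)}D_s\Big).
\]
We must show that this equals $f_{n_k}\prod_{s\in\ch(k)}g_s$.

The argument of $\sigma$ has $n_k$ factors, each killed by $\kappa$. The claim is clear if all of them lie in $\Z[q]U_2$. By \eqref{E:sigma} it also holds if $n_k\le2$ and at most one factor lies outside $\Z[q]U_2$.

At most one generator $k_0$ has $n_{k_0}>2$. A double generator $s\ne k_0$ has at most one child, and $D_s\in\Z[q]U_2$ provided the same holds for that child. So $D_s$ can lie outside $\Z[q]U_2$ only if $s$ is $k_0$ or an ancestor of $k_0$. Hence one of the two cases above always applies.

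b) Let $c_0,\dots,c_{r+1}$ be the path joining the two vertices. Let $a,a'$ be two further neighbours of $c_0$, and let $b,b'$ be two further neighbours of $c_{r+1}$. Take
\[
v=a\,a'\,c_0\cdots c_r\,b\,b'\,c_{r+1}\,b'\,b\,c_r\cdots c_0\,a'\,a ,
\]
which is a reduced word, and apply Theorem \ref{T:tree} with $u=e$ and $J=\emptyset$. Each leaf has $D=U_2$. Since $U_2^2=U_3+q$, we get $D_{c_0}=(1+q)U_2+qU_3$. For $1\le j\le r$ we have $D_{c_j}=\sigma(D_{c_{j-1}})U_2+qD_{c_{j-1}}$. Therefore
\[
D_{c_r}=\big((1+q)^r(1+2q)-q^{r+1}\big)U_2+q^{r+1}U_3 .
\]
Now $P_{e,v}=\sigma(U_2^2D_{c_r})$, while $\sigma(U_2^3)=1+2q$ and $\sigma(U_2^2U_3)=(1+q)^2$. This gives the stated polynomial. It is monic of degree $r+3$, and its coefficient of $q$ is $r+4$. The only monic product of polynomials $f_n$ of that degree is $(1+q)^{r+3}$, whose coefficient of $q$ is $r+3$.
\end{proof}

For $J=\emptyset$, the product in a) is the formula of \cite{Mo}. For the element in b), that formula gives $(1+q)^r(1+2q)^2$. In particular, \cite[Theorem 1]{Mo} fails in $\widetilde D_n$ for every $n\ge5$.

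\begin{remark}
The case $r=0$ can be checked by hand with the recursion of \cite{KL79}. Suppose that $s\notin\supp(w)$ and $sw\ne ws$. Then
\[
C_sC_wC_s=C_{sws}+\sum_{x<w}\mu(x,w)C_{sx},
\]
where $x$ runs over the elements whose support commutes with $s$, and $\mu(x,w)$ is the coefficient of $q^{(l(w)-l(x)-1)/2}$ in $P_{x,w}$. If $\mu(x,w)\neq0$ and $l(w)-l(x)>1$, then every descent of $w$ is a descent of $x$.

Start from $w_1=c_0bb'c_1b'bc_0$ in $D_4$, which has $P_{e,w_1}=1+2q$. For $s=a'$ the sum is zero. So $w_2=a'w_1a'$ has $P_{e,w_2}=(1+q)(1+2q)$. For $s=a$ and $w=w_2$, the only nonzero term comes from $x=a'bb'c_1b'b$, for which $P_{x,w_2}=P_{e,x}=1+q$. Hence
\[
P_{e,v}=(1+q)^2(1+2q)-q^2(1+q)=1+4q+4q^2+q^3 .
\]
\end{remark}

\section{Poincar\'e polynomials}\label{S:Poincare}

Let $F_v(q)=\sum_{u\le v}q^{l(u)}P_{u,v}(q)$. For finite and affine Weyl groups this is the intersection homology Poincar\'e polynomial of the Schubert variety of $v$ \cite{KL80}. For boolean $v$ it was studied in \cite{Ma06} in the symmetric group, and in \cite{Mo} for trees with at most one branch vertex. We return to an arbitrary Coxeter graph. For $L\subseteq\supp(v)$, let $\beta(L)$ be the number of $s\in L$ with $N(s)\cap L\ne\emptyset$.

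\begin{corollary}
For every noncrossing element $v$ of any Coxeter group,
\[
F_v(q)=\sum_{\omega\in\Omega(v)}q^{\deg\omega}\sum_{L\subseteq K(\omega)}q^{|L|}(2+q)^{\beta(L)} .
\]
\end{corollary}

\begin{proof}
By Lemma \ref{L:interval}, an element $u\le v$ with support $L$ is determined by choosing, for each of the $\beta(L)$ blocked generators, its first occurrence, its second occurrence, or both. So these elements have length generating function $q^{|L|}(2+q)^{\beta(L)}$. Now apply Theorem \ref{T:main} with $J=\emptyset$.
\end{proof}

\end{document}
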